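\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\jump}{\mathcal{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bmax}{\overline{\beta}}
\newcommand{\bmin}{\underline{\beta}}

\begin{document}

\title[Transport equations with non-isothermal walls]{Transport equations with non-isothermal walls: conservation and loss of mass}
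\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interaction of a gas with a wall is classically described by a kernel subject to three axioms: positivity, normalization and reciprocity. We prove that these axioms guarantee conservation of mass if and only if the wall is isothermal. For every non-constant temperature there is a smooth, strictly positive admissible kernel for which the transport semigroup loses all its mass and the nonlinear Boltzmann equation has no global solution of finite energy (for hard spheres, if the mass is small). One additional inequality, which bounds the mean energy gained in a reflection by the mean normal impulse, restores conservation of mass and global existence for all measurable temperatures. It cannot be weakened by any power of the speed. In the linear case we use a general criterion for piecewise deterministic Markov processes: explosion requires infinite entropy production.
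\end{abstract}

\maketitle

\section{Introduction}

A piecewise deterministic Markov process (PDMP) in the sense of Davis \cite{davis} follows a flow $\phi$ and jumps, either at a rate $q$ or on reaching the boundary, according to a transition probability $\jump$. Its jump times $\tau_n$ may accumulate at a finite time $\tau_\infty$, and the process killed at $\tau_\infty$ is called minimal. Gwi\.zd\.z and Tyran-Kami\'nska \cite{GT} showed that its densities evolve under a substochastic semigroup on $L^1$. Tyran-Kami\'nska \cite{TK} derived this from an extension of Kato's perturbation theorem \cite{kato} and studied when the semigroup is stochastic, that is, when no mass is lost. The most flexible of her criteria ask for a strictly positive subinvariant function. In kinetic theory such a function is supplied by thermal equilibrium. This paper is about what happens out of equilibrium.

Consider molecules moving in a bounded vessel $\Omega\subset\R^d$ with outward normal $\nn$. The wall has inverse temperature $\beta(x)$, and we put $M(x,v)=e^{-\beta(x)|v|^2/2}$. A molecule which hits the wall at $x$ with velocity $v$ is re-emitted with a velocity $v'$ of law $R(x,v,dv')$. Three axioms are imposed on $R$, see \cite{CL,CIP}. Positivity and normalization say that $R$ is a transition probability. \emph{Reciprocity} says that
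\begin{equation}\label{e:recip}
|v\cdot\nn(x)|\,M(x,v)\,dv\,R(x,v,dv')\quad\text{is invariant under }(v,v')\mapsto(-v',-v).
\end{equation}
The density of the gas then satisfies a boundary condition $\Tr^-f=H\,\Tr^+f$, where $H$ is a stochastic operator with $HM=M$.

Transport equations with a boundary operator of norm one have been studied since Voigt \cite{voigt}, see \cite{AL05,MK,ABL,AL14,TK}. If $\beta$ is constant, then $M$ is a stationary solution and mass is conserved for every reciprocal law \cite[Corollary 4.11]{TK}. For variable $\beta$, conservation of mass and convergence to a steady state are known for particular classes of laws, such as the partly diffuse ones \cite{LMR} and that of Cercignani and Lampis \cite{bernou}.

The nonlinear Boltzmann equation is in a similar position. The theory of DiPerna and Lions \cite{DL} was extended to isothermal walls by Hamdache \cite{hamdache}. Arkeryd and Cercignani \cite{AC} allowed general laws and a variable temperature, but had to cut off large velocities. Arkeryd and Maslova \cite{AM} removed the cutoff for diffuse laws satisfying uniform bounds on the re-emitted molecules, see also \cite{cer96}. For diffuse walls these works give the boundary condition only as an inequality. Mischler \cite{mischler} obtained equality for Maxwell's law, and noted that it was not known whether his analysis extends to general reciprocal kernels. Results near equilibrium, such as \cite{EGKM,medina}, concern diffuse or Maxwell walls. It thus remained undecided whether the three axioms alone give a well-posed problem when the temperature varies.

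We show that they do not, however smooth the temperature is and however small its oscillation. The reason is that a wall with a hot part and a cold part can work as a heat engine which stores its output as kinetic energy of the molecules. Random billiards were used to model heat engines in \cite{CCF}. Here the engine accelerates every molecule to infinite speed in finite time. We also find the condition that prevents this. Let
\[
\Pi(x,v)=|v\cdot\nn(x)|+\int|v'\cdot\nn(x)|\,R(x,v,dv')
\]
be the mean normal impulse of a reflection. For $\varepsilon\ge0$ we say that $R$ satisfies $(\mathrm F_\varepsilon)$ if each $R(x,v,\cdot)$ has a finite second moment and there is a constant $C_0$ such that
\begin{equation}\tag{$\mathrm F_\varepsilon$}
\int\frac{|v'|^2-|v|^2}{2}\,R(x,v,dv')\le C_0(1+|v|)^{\varepsilon}\,\Pi(x,v)\quad\text{for all }(x,v).
\end{equation}
Condition $(\mathrm F_0)$ says that on average the wall does no more work than a piston of bounded speed. We prove that $(\mathrm F_0)$ is sufficient and that no $(\mathrm F_\varepsilon)$ with $\varepsilon>0$ is.

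In Section~\ref{s:2}, we consider PDMPs whose jumps respect a given function $w$ while the flow need not. Theorem~\ref{th:entropy} shows that such a process can explode only by producing infinite entropy. The exponential weight in its proof is borrowed from the fluctuation relations of statistical mechanics \cite{LS,seifert}.

In Section~\ref{s:3}, we turn to linear transport equations. Theorem~\ref{th:fermi} gives conservation of mass under $(\mathrm F_0)$ for every measurable temperature. Theorem~\ref{th:osgood} shows that, for an arbitrary reciprocal law and an Osgood continuous temperature, mass can be lost only at infinite speed. The main result is Theorem~\ref{th:loss}, which gives a smooth law with total loss of mass for every domain and every non-constant temperature.

Section~\ref{s:4} concerns the nonlinear Boltzmann equation. Theorem~\ref{th:nonex} shows that the same laws admit no solution of finite energy, so the cutoff in \cite{AC} cannot be removed. Theorem~\ref{th:exist} gives global solutions under $(\mathrm F_0)$, with conservation of mass and equality in the boundary condition. In the last section we verify $(\mathrm F_0)$ for the classical models and show that Osgood's condition is optimal.

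\section{Entropy production and explosion}\label{s:2}

We work in the setting of \cite[Section 4]{TK} with a measure preserving flow, so that Assumptions 4.1--4.3 there hold with $J_t\equiv1$. The state space is $(E,m)$, the outgoing and incoming boundaries are $(\Gamma^\pm,m^\pm)$, and $t_\pm(\xi)$ are the forward and backward times to the boundary. The jump distribution $\jump$ takes measures absolutely continuous with respect to $m+m^+$ into measures absolutely continuous with respect to $m+m^-$.

Let $X$ be the minimal process. We write $Y_n$ and $X_n$ for its states just before and just after the $n$th jump. By \cite{GT} and \cite[Theorem 4.7]{TK}, it induces a substochastic semigroup on $L^1(E,m)$ through
\[
\int_BP(t)f\,dm=\int_E{\Pr}_\xi(X(t)\in B,\ t<\tau_\infty)f(\xi)\,m(d\xi).
\]
Unless an initial law is specified, ``almost surely'' refers to $m$-almost every starting point. Thus the semigroup is stochastic if and only if $\tau_\infty=\infty$ almost surely.

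We need one formula, which is the probabilistic form of \cite[Theorem 4.4]{TK}. If $X$ starts from the measure $fm+f_\partial m^-$ with $f,f_\partial\ge0$, then for Borel $g\ge0$
\begin{equation}\label{e:flight}
\Ex\int_0^{\tau_1}e^{-t}g(X(t))\,dt=\int gu\,dm,\qquad
\Ex\, e^{-\tau_1}g(Y_1)=\int gu\,(q\,dm+dm^+),
\end{equation}
where, with $D_t(\xi)=\exp\{-\int_0^t(1+q(\phi_{-r}\xi))dr\}$ and $D_\infty=0$,
\[
u(\xi)=\int_0^{t_-(\xi)}D_t(\xi)f(\phi_{-t}\xi)\,dt+D_{t_-(\xi)}(\xi)f_\partial(\phi_{-t_-(\xi)}\xi).
\]
In particular, $u\equiv1$ when $f=1+q$ and $f_\partial=1$.

\begin{assumption}\label{a:w}
There is a Borel function $w\colon E\cup\Gamma^+\to(0,\infty)$ such that the measure $\mathfrak n=w(qm+m^-)$ is finite and dominates the image of $w(qm+m^+)$ under $\jump$.
\end{assumption}

Nothing is assumed about the behaviour of $w$ along the flow. We define the \emph{entropy production} by $S_0=0$ and
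\[
S_{n+1}=S_n+\log\frac{w(X_n)}{w(Y_{n+1})},\qquad S(t)=S_n+\log\frac{w(X_n)}{w(X(t))}\quad\text{for }\tau_n\le t<\tau_{n+1}.
\]

\begin{theorem}\label{th:entropy}
Under Assumption~\ref{a:w} we have, for every Borel $g\ge0$,
\begin{align}
\int_Ew(\xi)\,\Ex_\xi\sum_{n\ge1}e^{-\tau_n-S_n}g(X_n)\,m(d\xi)&\le\int g\,d\mathfrak n,\label{e:sum}\\
\int_Ew(\xi)\,\Ex_\xi\int_0^{\tau_\infty}e^{-t-S(t)}g(X(t))\,dt\,m(d\xi)&\le\int gw\,dm.\label{e:occ}
\end{align}
Consequently, $S_n\to+\infty$ almost surely on $\{\tau_\infty<\infty\}$. The semigroup is stochastic if and only if $\sup\{S_n:\tau_n\le T\}<\infty$ almost surely for every $T$.
\end{theorem}

\begin{proof}
Let $U(\xi,B)=\Ex_\xi[e^{-\tau_1-S_1};X_1\in B]$ and $\mathfrak m=wm$. We have $\mathfrak m+\mathfrak n=w((1+q)m+m^-)$ and $e^{-S_1}=w(Y_1)/w(X_0)$. By \eqref{e:flight} with $u\equiv1$, the measure $(\mathfrak m+\mathfrak n)U$ is the image of $w(qm+m^+)$ under $\jump$. Hence $(\mathfrak m+\mathfrak n)U\le\mathfrak n$, and induction on $N$ gives $\sum_{n=1}^N\mathfrak mU^n\le\mathfrak n$. This is \eqref{e:sum}, by the Markov property.

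The left-hand side of \eqref{e:occ} is the integral of $\Ex_\xi\int_0^{\tau_1}e^{-t-S(t)}g(X(t))dt$ with respect to $\sum_{n\ge0}\mathfrak mU^n\le\mathfrak m+\mathfrak n$. Thus the first formula in \eqref{e:flight} gives \eqref{e:occ}.

Taking $g=1$ in \eqref{e:sum}, we see that $\sum_ne^{-S_n}<\infty$ almost surely on $\{\tau_\infty<\infty\}$. On the complementary event only finitely many $\tau_n$ lie in $[0,T]$.
\end{proof}

The case $S\equiv0$ is the equilibrium situation of \cite[Example 5.3]{TK}. The next result replaces equilibrium by an integrability condition, modelled on Cruzeiro's criterion for ordinary differential equations \cite{cruzeiro}.

\begin{corollary}\label{c:exp}
Let Assumption~\ref{a:w} hold and let $w(\phi_t\xi)=w(\xi)\exp\{-\int_0^ta(\phi_r\xi)dr\}$ for $0\le t\le t_+(\xi)$. If $\int e^{\varepsilon a}w\,dm<\infty$ for some $\varepsilon>0$, then the semigroup is stochastic.
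\end{corollary}

\begin{proof}
By \eqref{e:occ}, the function $y(t)=e^{\varepsilon a(X(t))-S(t)}$ is integrable on $(0,\tau_\infty)$, almost surely on $\{\tau_\infty<\infty\}$. Since $\varepsilon S'=S+\log y\le S+y$, Gronwall's lemma shows that $S$ is bounded from above on $(0,\tau_\infty)$. Now apply Theorem~\ref{th:entropy}.
\end{proof}

\section{Transport equations with reciprocal boundary conditions}\label{s:3}

\subsection{General assumptions}

From now on $\Omega\subset\R^d$, $d\ge2$, is a bounded connected open set with $C^2$ boundary and surface measure $\sigma$. The flow is $\phi_t(x,v)=(x+tv,v)$, $m$ is the Lebesgue measure on $\Omega\times\R^d$, and
\[
\Gamma^\pm=\{(x,v)\in\partial\Omega\times\R^d:\pm v\cdot\nn(x)>0\},\qquad m^\pm(dx,dv)=|v\cdot\nn(x)|\,\sigma(dx)\,dv.
\]
Trajectories tangent to the wall form a null set and are ignored. We write $z=|v|^2/2$ for the energy, $\theta=v/|v|$ for the direction and $\ell(x,v)=|v|\,t_+(x,v)$ for the distance to the next reflection. For a nonzero $f\ge0$ we denote by $t_f$ the essential infimum of $t_+$ on $\{f>0\}$. Note that $t_f=0$ if $f>0$ a.e.

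\begin{assumption}\label{a:wall}
The function $\beta\colon\partial\Omega\to[\bmin,\bmax]\subset(0,\infty)$ is Borel measurable. The wall law $R(x,v,dv')$, $(x,v)\in\Gamma^+$, is a transition probability with values in $\{v':v'\cdot\nn(x)<0\}$, and it satisfies \eqref{e:recip} for every $x$.
\end{assumption}

The wall is called \emph{isothermal} if $\beta$ is constant $\sigma$-a.e. The boundary operator is defined by declaring $(Hg)m^-$ to be the image of $gm^+$ under $R$. By \eqref{e:recip} we have $HM=M$, and so $H\colon L^1(\Gamma^+,m^+)\to L^1(\Gamma^-,m^-)$ is well defined and stochastic. Inside $\Omega$ the velocity may jump from $v$ to $v'$ at a rate $\kappa(x,v,v')\,dv'$, and $q(x,v)=\int\kappa(x,v,v')\,dv'$. The process is \emph{collisionless} if $q\equiv0$.

For the collisionless process we write $X_k=(x_k,v_k)$, and use $z_k$, $\theta_k$, $\ell_k$ accordingly. Assumption~\ref{a:w} holds with $w=M$ on $\Gamma^\pm$ and $w=e^{-\bmax z}$ in $\Omega\times\R^d$. With $\beta_0=\bmax$ and $\beta_k=\beta(x_k)$ for $k\ge1$, we obtain
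\begin{equation}\label{e:S}
S_n=\sum_{k=1}^n(\beta_k-\beta_{k-1})z_{k-1}=\sum_{k=1}^n\beta_k(z_{k-1}-z_k)+\beta_nz_n-\bmax z_0.
\end{equation}

\subsection{Conservation of mass}

We first dispose of the collisions.

\begin{lemma}\label{l:coll}
Let $q$ be bounded on bounded sets of velocities. If the speed of the collisionless process is almost surely unbounded on $\{\tau_\infty<\infty\}$, then the same is true for the process with collisions.
\end{lemma}

\begin{proof}
If $\tau_\infty<\infty$ and the speed is bounded, then $\int_0^{\tau_\infty}q(X(t))dt<\infty$, so that almost surely there are finitely many collisions. The state after the $j$th collision has a law absolutely continuous with respect to $m$. On the event that no further collision occurs, the law of the remaining path is absolutely continuous with respect to that of the collisionless process. Hence, for each $j\ge0$, explosion at bounded speed with exactly $j$ collisions has probability zero.
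\end{proof}

Suppose that $(\mathrm F_0)$ holds. We combine the energy with the multiplier used in \cite{AM,mischler} to estimate the pressure. Choose $\mathbf N\in C^1(\overline\Omega;\R^d)$ with $\mathbf N=\nn$ on $\partial\Omega$ and set
\[
\Phi(x,v)=c_0+\tfrac12|v|^2+(C_0+1)\,\mathbf N(x)\cdot v,
\]
where $c_0$ is so large that $\Phi$ is comparable to $1+|v|^2$. A reflection decreases $\mathbf N\cdot v$ by $|v\cdot\nn|+|v'\cdot\nn|$. Therefore, for some $\lambda>0$,
\begin{equation}\label{e:lyap}
v\cdot\nabla_x\Phi\le\lambda\Phi,\qquad\int\Phi(x,v')R(x,v,dv')\le\Phi(x,v)-\Pi(x,v)\quad\text{on }\Gamma^+.
\end{equation}

\begin{theorem}\label{th:fermi}
Suppose that Assumption~\ref{a:wall} and $(\mathrm F_0)$ hold and that
\[
q(x,v)\le C(1+|v|),\qquad\int\kappa(x,v,v')(|v'|^2-|v|^2)\,dv'\le C(1+|v|^2).
\]
Then the semigroup is stochastic.
\end{theorem}

\begin{proof}
The Cauchy--Schwarz inequality gives $\int\kappa\,|v'|\,dv'\le C(1+|v|^2)$. After increasing $\lambda$ we thus have $v\cdot\nabla_x\Phi+\int\kappa\,(\Phi(x,v')-\Phi(x,v))\,dv'\le\lambda\Phi$. Together with \eqref{e:lyap} this shows that
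\begin{equation}\label{e:super}
e^{-\lambda\tau_n}\Phi(X_n)+\sum_{k=1}^ne^{-\lambda\tau_k}\Pi(Y_k)\one_{\Gamma^+}(Y_k)
\end{equation}
is a nonnegative supermartingale. So the speed is almost surely bounded on $\{\tau_\infty<\infty\}$. By Lemma~\ref{l:coll} it suffices to prove that the collisionless process does not explode.

Let $q\equiv0$, fix $T$ and a starting point, and let $N\le\infty$ be the number of reflections in $[0,T]$. The event $\{k\le N\}$ and the state $Y_k$ are determined by $\mathcal F_{k-1}=\sigma(X_0,\dots,X_{k-1})$. By \eqref{e:super}, the variables $z_k\one_{\{k\le N\}}$ are integrable and $\Ex\sum_{k\le N}\Pi(Y_k)\le e^{\lambda T}\Phi(X_0)$.

Put $d_k=\Ex(z_{k-1}-z_k\mid\mathcal F_{k-1})$. Condition $(\mathrm F_0)$ says that $d_k+C_0\Pi(Y_k)\ge0$, whence $\beta_kd_k\le\bmax(d_k+C_0\Pi(Y_k))$. Since $\Ex\sum_{k\le n\wedge N}d_k=z_0-\Ex z_{n\wedge N}$, formula \eqref{e:S} yields
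\[
\Ex S_{n\wedge N}\le\bmax C_0e^{\lambda T}\Phi(X_0).
\]
For almost every starting point, \eqref{e:sum} also gives $\sup_n\Ex e^{-S_{n\wedge N}}<\infty$. As $s+e^{-s}\ge0$, Fatou's lemma implies that $\liminf_nS_{n\wedge N}<\infty$ almost surely. By Theorem~\ref{th:entropy}, the event $\{\tau_\infty\le T\}$ has probability zero.
\end{proof}

The next result uses nothing about $R$ except reciprocity. By a \emph{modulus} we mean a continuous concave nondecreasing function $\omega$ on $[0,\infty)$ that vanishes only at $0$.

\begin{theorem}\label{th:osgood}
Suppose that Assumption~\ref{a:wall} holds and that $q$ is bounded on bounded sets of velocities. Let $|\beta(x)-\beta(y)|\le\omega(|x-y|)$ for a modulus $\omega$ with $\int_0^1dr/\omega(r)=\infty$. Then the speed is almost surely unbounded on $\{\tau_\infty<\infty\}$. In particular, if reflections and collisions leave a bounded set $V$ of velocities invariant, then the semigroup is stochastic on $L^1(\Omega\times V)$.
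\end{theorem}

\begin{proof}
By Lemma~\ref{l:coll} we may take $q\equiv0$. The interior ball condition gives $\ell\ge c|\theta\cdot\nn|$ on $\Gamma^-$, so $1/\ell$ is integrable with respect to $Mm^-$. By \eqref{e:sum}, $\sum_ne^{-S_n}/\ell_n<\infty$ almost surely on $\{\tau_\infty<\infty\}$. Hence $\ell_n\ge e^{-S_n}$ for large $n$.

Suppose also that $z_n\le K$ for all $n$, so that $\sum_n\ell_n<\infty$. The function $\Psi(s)=e^s\omega(e^{-s})$ is nondecreasing, and for large $n$ we have
\[
S_{n+1}-S_n\le K\omega(\ell_n)\le K\ell_n\Psi(S_n),\qquad\text{whence}\qquad\int_{S_n}^{S_{n+1}}\frac{ds}{\Psi(s)}\le K\ell_n.
\]
Since $S_n\to\infty$, summation gives $\int_0^1dr/\omega(r)=\int_0^\infty ds/\Psi(s)<\infty$, a contradiction.
\end{proof}

\subsection{Loss of mass}

We now come to the main result. We use the convention $1/\infty=0$.

\begin{theorem}\label{th:loss}
Suppose that the wall is not isothermal and let $p\in[2,\infty]$. There is a strictly positive $C^\infty$ function $\mathsf k_p$ such that
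\[
R_p(x,v,dv')=\mathsf k_p\big(\beta(x),\tfrac12|v|^2,\tfrac12|v'|^2\big)\,M(x,v')\,|v'\cdot\nn(x)|\,dv'
\]
satisfies Assumption~\ref{a:wall} and $(\mathrm F_{1-2/p})$. For the collisionless process with this law and every nonzero $f\in L^1$, $f\ge0$, the following hold.
\begin{enumerate}[\upshape(i)]
\item We have $z_k\to\infty$ almost surely. Hence $\int_{|v|\le K}P(t)f\,dm\to0$ as $t\to\infty$ for every $K$, and there is no invariant density.
\item If $p>2$, then $\tau_\infty<\infty$ almost surely. Hence $\|P(t)f\|\to0$ as $t\to\infty$. Moreover, $\|P(t)f\|<\|f\|$ for every $t>t_f$.
\end{enumerate}
\end{theorem}

\begin{remark}
Every $(\mathrm F_\varepsilon)$ with $\varepsilon>0$ is satisfied by $R_p$ for some $p>2$, so the exponent in Theorem~\ref{th:fermi} is optimal. For $p=2$ mass is conserved, but the wall heats the gas forever and there is no steady state, in contrast with \cite{LMR,bernou}.
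\end{remark}

We first construct the law. The new direction is drawn from the cosine law, with density proportional to $|\theta'\cdot\nn(x)|$. Independently, the new energy is drawn from a kernel $K_{\beta(x)}(z,dz')$. In polar coordinates, \eqref{e:recip} says that $K_\beta$ is reversible with respect to
\[
\zeta_\beta(dz)=z^{(d-1)/2}e^{-\beta z}dz.
\]
Every partition of unity $\mathcal U$ on $(0,\infty)$ gives such a kernel:
\begin{equation}\label{e:KU}
K^{\mathcal U}_\beta(z,dz')=\sum_{\psi\in\mathcal U}\psi(z)\,\frac{\psi(z')\zeta_\beta(dz')}{\zeta_\beta(\psi)}.
\end{equation}
In words, the wall selects a class $\psi$ with probability $\psi(z)$ and then thermalizes the molecule within this class.

The hot and the cold parts of the wall will use different partitions, built on a ladder of intervals. The even intervals lie high and are wide, and the odd ones lie lower and are very thin. Choose $b_1<b_2<b_3<b_4$ such that
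\[
\Sigma_h=\{\beta\le b_1\}\quad\text{and}\quad\Sigma_c=\{\beta\ge b_4\}
\]
have positive measure. Let $h(s)=s^p$ if $p<\infty$, and $h(s)=\Lambda^s$ with $1<\Lambda<b_3/b_2$ if $p=\infty$. For $s_0\in\mathbb N+\frac12$ and large $n$ put
\[
a_{2n}=h(n),\quad a_{2n+1}=h(n-s_0),\quad\Delta_n=a_{2n}-a_{2n+1},\quad\Delta_n'=a_{2n+2}-a_{2n+1}.
\]
The ratio $\Delta_n'/\Delta_n$ tends to $1+1/s_0$ if $p<\infty$, and to $(\Lambda-\Lambda^{-s_0})/(1-\Lambda^{-s_0})$ if $p=\infty$. We can therefore fix $s_0$ and $\delta>0$ such that $b_2\Delta_n'\le(b_3-2\delta)\Delta_n$ for large $n$. Define
\[
I_{2n}=[a_{2n},a_{2n}+1],\qquad I_{2n+1}=[a_{2n+1},a_{2n+1}+e^{-(b_3-\delta)\Delta_n}].
\]
The ratios $a_{j+1}/a_j$ are bounded above and below, and $\zeta_\beta(I_j)$ is comparable to $a_j^{(d-1)/2}e^{-\beta a_j}|I_j|$, uniformly in $\beta\in[\bmin,\bmax]$. Hence
\begin{align*}
\zeta_\beta(I_{2n})/\zeta_\beta(I_{2n+1})&\le Ce^{-\beta\Delta_n+(b_3-\delta)\Delta_n}\le Ce^{-\delta\Delta_n}&&\text{if }\beta\ge b_3,\\
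\zeta_\beta(I_{2n+1})/\zeta_\beta(I_{2n+2})&\le Ce^{\beta\Delta_n'-(b_3-\delta)\Delta_n}\le Ce^{-\delta\Delta_n}&&\text{if }\beta\le b_2.
\end{align*}
We have $\Delta_n\ge cn$ and $h(s+\frac12)-h(s)\to\infty$. So there is an even $j_0\ge2$ such that the intervals $I_j$, $j\ge j_0$, lie in $(3,\infty)$, are at distance at least $1$ from each other, and satisfy
\begin{equation}\label{e:ratio}
\zeta_\beta(I_j)\le j^{-2}\zeta_\beta(I_{j+1})\quad\text{if $j$ is even and $\beta\ge b_3$, or $j$ is odd and $\beta\le b_2$.}
\end{equation}

For $j\ge j_0$ take a smooth function $u_j$ with $0\le u_j\le1-j^{-2}$ and $u_j=1-j^{-2}$ on $I_j$, supported in an interval $I_j^*\supset I_j$ with $|I_j^*\setminus I_j|\le j^{-2}|I_j|$. Then $u_*=1-\sum_ju_j$ is smooth and strictly positive, and
\begin{equation}\label{e:edge}
\zeta_\beta(I_j^*\setminus I_j)\le Cj^{-2}\zeta_\beta(I_j).
\end{equation}
We use the three partitions
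\begin{gather*}
\mathcal U_c=\{u_*\}\cup\{u_j+u_{j+1}:j\text{ even}\},\qquad
\mathcal U_h=\{u_*,u_{j_0}\}\cup\{u_j+u_{j+1}:j\text{ odd}\},\\
\mathcal U_0=\{u_*\}\cup\{u_j:j\ge j_0\}.
\end{gather*}
Let $\chi_h,\chi_c$ be smooth functions of $\beta$ with values in $[0,1]$, where $\chi_h=1$ for $\beta\le b_1$, $\chi_h=0$ for $\beta\ge b_2$, $\chi_c=0$ for $\beta\le b_3$ and $\chi_c=1$ for $\beta\ge b_4$. Put $\chi_0=1-\chi_h-\chi_c$ and
\[
K_\beta=\sum_{\iota\in\{h,c,0\}}\chi_\iota(\beta)K_\beta^{\mathcal U_\iota}.
\]
Thus each reflection first draws a \emph{label} $\iota$, then a class in $\mathcal U_\iota$, and then an energy. This defines $R_p$. The density of $K_\beta$ with respect to $\zeta_\beta$ is smooth, since the sums are locally finite. It is at least $u_*(z)u_*(z')/\zeta_\beta(u_*)>0$.

The points of reflection form the Knudsen random walk on $\partial\Omega$. By \cite[Theorem 2.1]{CPSV}, the normalized measure $\sigma$ is invariant for this walk, and the law of $x_k$ converges to it in total variation, uniformly in the starting point.

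\begin{lemma}\label{l:ladder}
Let a molecule leave the wall from any point, with a direction of cosine law and an energy $z_0\in I_j$, $j>j_0$. There is a nondecreasing integer valued process $J_k$ with $J_0=j$ such that
\begin{enumerate}[\upshape(i)]
\item $\Pr(z_k\in I_{J_k}\text{ for all }k)\ge1-C/j$,
\item $\liminf_kJ_k/k\ge\vartheta$ almost surely,
\item $\Ex\sum_{k\ge0}a_{J_k}^{-1/2}\le C\sum_{i\ge j}a_i^{-1/2}$.
\end{enumerate}
The constant $C$ does not depend on $j$ or on the starting point, and $\vartheta>0$ depends only on $\Omega$, $\Sigma_h$ and $\Sigma_c$.
\end{lemma}

\begin{proof}
Put $J_k=J_{k-1}+1$ if $J_{k-1}$ is even and the $k$th label is $c$, or if $J_{k-1}$ is odd and the $k$th label is $h$. Otherwise put $J_k=J_{k-1}$.

The label is $h$ on $\Sigma_h$ and $c$ on $\Sigma_c$. By the convergence of the Knudsen walk there are $n_0$ and $\vartheta_0>0$ such that, conditionally on the past up to the $k$th reflection, $J_{k+n_0}>J_k$ with probability at least $\vartheta_0$. The law of large numbers for martingales gives (ii) with $\vartheta=\vartheta_0/n_0$. Also, the mean number of steps that $J$ spends at any value is bounded. Hence
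\begin{equation}\label{e:green}
\Ex\sum_{k\ge0}\varphi(J_k)\le C\sum_{i\ge j}\varphi(i)\quad\text{for all }\varphi\ge0,
\end{equation}
which contains (iii).

Suppose that $z_{k-1}\in I_i$ with $i=J_{k-1}$, and condition on the past, on $x_k$ and on the $k$th label. With probability $1-i^{-2}$ the selected class is the one that contains $u_i$. This class is $u_i$ if the label is $0$, it is $u_i+u_{i+1}$ if $J_k=i+1$, and it is $u_{i-1}+u_i$ in the remaining case. The label $c$ occurs only if $\beta>b_3$, and $h$ only if $\beta<b_2$. So by \eqref{e:ratio} and \eqref{e:edge}, all but a fraction $Ci^{-2}$ of the $\zeta_\beta$-mass of the class lies in $I_{J_k}$. The probability that $z_k\notin I_{J_k}$ for some $k$ is therefore at most $C\Ex\sum_kJ_k^{-2}$, and (i) follows from \eqref{e:green}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loss}]
We check $(\mathrm F_{1-2/p})$ conditionally on the class. For the class $u_*$, the mean of $z'$ is bounded and the mean of $|v'\cdot\nn|$ is bounded from below. For any other class, $z\in I_i^*$ and $z'\in I_{i'}^*$ with $|i-i'|\le1$. Then $|z'-z|\le Cz^{1-1/p}$ and the mean of $|v'\cdot\nn|$ is at least $c\sqrt z$. In both cases the inequality holds.

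Let $\mathcal A$ be the event that $z_k\to\infty$ and, if $p>2$, that also $\sum_kz_k^{-1/2}<\infty$. For $p>2$ we have $\sum_ia_i^{-1/2}<\infty$. By Lemma~\ref{l:ladder} we can thus fix $j$ so large that $\mathcal A$ has probability at least $1/2$ whenever a molecule leaves the wall with energy in $I=\bigcup_{i\ge j}I_i$.

From any state, the energy enters $I$ within two reflections with probability at least some $\varepsilon_0>0$. Indeed, there are three cases for the first reflection.
\begin{itemize}
\item The class involves only functions $u_i$ with $i\ge j$. Then the new energy lies in $I$ with probability at least $1/2$, by \eqref{e:edge}, provided that $j$ is large.
\item The class is $u_*$. Then the new energy lies in $I_j$ with probability $j^{-2}\zeta_\beta(I_j)/\zeta_\beta(u_*)$, which is bounded from below in $\beta$.
\item The class is supported in $\bigcup_{i\le j}I_i^*$. There $u_*\ge j^{-2}$, so the second reflection selects $u_*$ with probability at least $j^{-2}$.
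\end{itemize}
Hence the conditional probability of $\mathcal A$ given any finite part of the path is at least $\varepsilon_0/2$. By L\'evy's zero-one law, $\mathcal A$ has probability one.

This proves (i). Since the $k$th flight lasts at most $\operatorname{diam}\Omega/\sqrt{2z_k}$, it also proves that $\tau_\infty<\infty$ for $p>2$. Finally, let $t_f<t'<t$. With positive probability the first reflection occurs before $t'$ and gives an energy in $I_j$, however large $j$ is. If $j$ is large enough, Lemma~\ref{l:ladder} and Markov's inequality show that explosion then follows within time $t-t'$ with probability at least $1/2$. Thus $\|P(t)f\|<\|f\|$.
\end{proof}

\begin{corollary}\label{c:dich}
The collisionless semigroup is stochastic for every reciprocal wall law if and only if the wall is isothermal.
\end{corollary}

\begin{proof}
For an isothermal wall $S_n=S_1$ for all $n\ge1$, by \eqref{e:S}, and Theorem~\ref{th:entropy} applies. The converse is Theorem~\ref{th:loss}.
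\end{proof}

\section{The nonlinear Boltzmann equation}\label{s:4}

\subsection{General assumptions}

We consider the problem
\begin{equation}\label{e:boltz}
\partial_tf+v\cdot\nabla_xf=Q^+(f)-Q^-(f),\qquad\Tr^-f=H\,\Tr^+f,\qquad f(0)=f_0.
\end{equation}
Here $Q^+(f)=\iint Bf'f_*'\,d\omega\,dv_*$ and $Q^-(f)=\nu f$, with $\nu=\iint Bf_*\,d\omega\,dv_*$, are the usual gain and loss terms \cite{CIP}. We write $\rho=\int f\,dv$.

\begin{assumption}\label{a:B}
The collision kernel $B\ge0$ depends only on $|v-v_*|$ and on the angle of deflection. Moreover, $\int B\,d\omega\le B_0(1+|v-v_*|)^\gamma$ for some $\gamma\in[0,1]$.
\end{assumption}

This covers cutoff Maxwell molecules ($\gamma=0$), cutoff hard potentials and hard spheres ($\gamma=1$). A function $f\ge0$ is a \emph{relaxed solution} on $[0,T]$ if it has the following properties.
\begin{enumerate}[\upshape(a)]
\item We have $\|f(t)\|_{L^1}\le\|f_0\|_{L^1}$ for a.e.\ $t$, and $\int_0^T\!\!\int|v|^2f\,dm\,dt<\infty$.
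\item Along almost every characteristic segment, up to its endpoints, $Q^\pm(f)$ are integrable and $f$ is absolutely continuous with derivative $Q^+(f)-Q^-(f)$.
\item The values at the endpoints satisfy $f(0)=f_0$ and $\Tr^-f\ge H\,\Tr^+f$.
\end{enumerate}
It is a \emph{solution} if equality holds in the boundary condition. Property (b) holds for renormalized solutions for which $Q^\pm(f)/(1+f)$ are integrable on bounded sets of velocities, because $\log(1+f)$ is then absolutely continuous along characteristics. Thus the definition covers solutions of DiPerna--Lions type, with the boundary condition taken either as an equality or as an inequality.

\subsection{Non-existence of solutions}

\begin{theorem}\label{th:nonex}
Suppose that the wall is not isothermal, that Assumption~\ref{a:B} holds, and that the wall law is $R_p$ from Theorem~\ref{th:loss}. There is $m_0>0$ with the following property. Let $f_0\in L^1$ be nonnegative and nonzero, and let one of the following hold:
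\begin{enumerate}[\upshape(i)]
\item $\gamma<1$ and $p>2/(1-\gamma)$,
\item $\gamma=1$, $p=\infty$ and $\|f_0\|_{L^1}<m_0$.
\end{enumerate}
Then \eqref{e:boltz} has no relaxed solution on $[0,T]$ for any $T>t_{f_0}$. In particular, there is no global solution, and if $f_0>0$ a.e., then there is none on any time interval.
\end{theorem}

\begin{proof}
Let $f$ be a relaxed solution. We bound it from below by molecules that never collide, and show that these already carry infinite energy.

Let $\eta$ be a probability density on $(0,T)\times\Gamma^-$ with respect to $dt\,dm^-$. Start the collisionless process from $(\tau_0,x_0,v_0)$ with law $\eta$, and let $D$ be the value of $\Tr^-f/\eta$ at this point. On $\{\tau_{i+1}<T\}$ put
\[
\Theta_i=\int_0^{\ell_i}\nu\Big(\tau_i+\frac s{|v_i|},\,x_i+s\theta_i,\,v_i\Big)\frac{ds}{|v_i|}.
\]
This is finite almost surely, because $\nu$ is integrable on bounded sets of velocities. Since $Q^+\ge0$, the value of $f$ along the $i$th flight is at least $e^{-\Theta_i}$ times its initial value. Flights carry $dt\,dm^-$ to $dt\,dm^+$, and reflections are controlled by (c). Induction on $k$ gives, for Borel $g\ge0$,
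\begin{equation}\label{e:low1}
\int g\,\Tr^-f\,dt\,dm^-\ge\Ex\big[De^{-\Theta_0-\dots-\Theta_{k-1}}g(\tau_k,x_k,v_k);\ \tau_k<T\big].
\end{equation}
Integrating $|v|^2f$ over the next flight, we obtain for every $k$
\begin{equation}\label{e:low2}
\int_0^T\!\!\int|v|^2f\,dm\,dt\ge\Ex\big[D\,\ell_k|v_k|\,e^{-\Theta_0-\dots-\Theta_k};\ \tau_{k+1}<T\big].
\end{equation}

Fix $t_1\in(t_{f_0},T)$. We claim that $\Tr^-f>0$ a.e.\ on $(t_1,T)\times\Gamma^-$. Following the characteristics issued from $\{f_0>0\}$, we find a set $Z_0\subset(0,t_1)\times\partial\Omega$ of positive measure on which $\Tr^+f(t,x,\cdot)$ does not vanish identically. Since $\mathsf k_p>0$, we have $\Tr^-f(t,x,\cdot)>0$ a.e.\ for $(t,x)\in Z_0$. Take $\eta$ proportional to $M\one_{Z_0}$, so that $D>0$.

Let $Z\subset(t_1,T)\times\Gamma^-$ have positive measure. For large $k$ the section of $Z$ at $x_k$ has positive measure with positive probability, by the convergence of the Knudsen walk. Given $\tau_0$ and $x_0,\dots,x_k$, the speeds $|v_0|,\dots,|v_k|$ have a strictly positive joint density and $\theta_k$ has the cosine law. Hence $(\tau_k,x_k,v_k)\in Z$ with positive probability. Now \eqref{e:low1} with $g=\one_Z$ proves the claim.

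Next we choose $\eta$ differently. With the constant $C$ of Lemma~\ref{l:ladder}, put
\[
\delta_j=10\,C\operatorname{diam}\Omega\sum_{i\ge j}(2a_i)^{-1/2},
\]
and fix $j>\max\{j_0,10C\}$ such that $t_1+2\delta_j<T$. Let $\tau_0$ be uniform on $(t_1,t_1+\delta_j)$. Independently of $\tau_0$, let $x_0$ be uniform on $\partial\Omega$, let $\theta_0$ have the cosine law, and let $z_0$ be uniform on $I_j$. For suitable $i_0$ and $c>0$, each of the events
\begin{gather*}
\{z_i\in I_{J_i}\text{ for all }i\},\qquad\Big\{\operatorname{diam}\Omega\sum_i(2a_{J_i})^{-1/2}\le\delta_j\Big\},\\
\{J_i\ge\vartheta i/2-i_0\text{ for all }i\},\qquad\{D\ge c\}
\end{gather*}
has probability at least $9/10$. Let $\G'$ be the intersection of the first three events and $\G$ the intersection of all four. The event $\G'$ does not depend on $\tau_0$. On it we have $\tau_\infty-\tau_0\le\delta_j$ and $|v_i|\ge V_i$, where the numbers $V_i\ge1$ are deterministic and
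\[
V_i\ge c'(1+i)^{p/2}\quad\text{if }p<\infty,\qquad V_i\ge c'\Lambda^{\vartheta i/8}\quad\text{if }p=\infty.
\]

Let $\rho_1=\int(1+|v|)f\,dv$. Assumption~\ref{a:B} gives
\[
\nu(t,x,v)/|v|\le B_0\big(2V_i^{\gamma-1}\rho(t,x)+V_i^{-1}\rho_1(t,x)\big)=:F_i(t,x)\quad\text{for }|v|\ge V_i.
\]
The sequence $(x_i,\theta_i)$ is stationary, with law proportional to $|\theta\cdot\nn|\,\sigma(dx)\,d\theta$. Hence
\[
\Ex\int_0^{\ell_i}F(x_i+s\theta_i)\,ds=c_\Omega\int_\Omega F\,dx\quad\text{for }F\ge0,
\]
with $c_\Omega$ depending only on $\Omega$, see \cite[Theorem 2.6]{CPSV}. On $\G'$, the time at which $\nu$ is evaluated in $\Theta_i$ is $\tau_0$ plus a number in $[0,\delta_j]$ that does not depend on $\tau_0$. Averaging first over $\tau_0$, we get
\[
\Ex[\Theta_i;\G]\le\frac{c_\Omega}{\delta_j}\int_{t_1}^{t_1+2\delta_j}\!\!\int_\Omega F_i\,dx\,dt\le4c_\Omega B_0\|f_0\|_{L^1}V_i^{\gamma-1}+C_fV_i^{-1},
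\]
where $C_f<\infty$ by (a).

By stationarity there is $\ell_*>0$ such that $\G\cap\{\ell_k\ge\ell_*\}$ has probability at least $1/4$ for all $k$. We restrict \eqref{e:low2} to this event and apply Jensen's inequality. Since $\sum_iV_i^{-1}<\infty$, this gives
\[
\int_0^T\!\!\int|v|^2f\,dm\,dt\ge c''\,V_k\exp\Big\{-16c_\Omega B_0\|f_0\|_{L^1}\sum_{i=0}^kV_i^{\gamma-1}\Big\}
\]
with $c''>0$ independent of $k$. In case (i) the series converges and $V_k\to\infty$. In case (ii) the right-hand side tends to infinity if we set
\[
m_0=\frac{\vartheta\log\Lambda}{128\,c_\Omega B_0}.
\]
Both conclusions contradict (a).
\end{proof}

\begin{remark}
For fixed $\Sigma_h$ and $\Sigma_c$, the bound $m_0$ can be made as large as we please by increasing the ratio of the temperatures. We do not know whether, for a given temperature profile, a restriction on the mass is necessary when $\gamma=1$.
\end{remark}

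\subsection{Existence of solutions}

\begin{theorem}\label{th:exist}
Suppose that Assumptions~\ref{a:wall} and~\ref{a:B} and condition $(\mathrm F_0)$ hold. Let $f_0\ge0$ satisfy $\int f_0(1+|v|^2+|\log f_0|)\,dm<\infty$. Then \eqref{e:boltz} has a global solution with $\|f(t)\|_{L^1}=\|f_0\|_{L^1}$ for all $t$. Its energy and entropy are bounded on bounded time intervals.
\end{theorem}

\begin{remark}\label{r:sharp}
For $\gamma=0$, Theorems~\ref{th:nonex} and~\ref{th:exist} show that $(\mathrm F_0)$ is sufficient for existence and that no $(\mathrm F_\varepsilon)$ with $\varepsilon>0$ is. The proof below does not need $(\mathrm F_0)$ if the wall is isothermal. Hence, for every $\gamma$, solutions exist for all reciprocal laws and all such $f_0$ if and only if the wall is isothermal.
\end{remark}

\begin{proof}
The interior argument is that of \cite{DL}. At the wall we use the entropy inequality of Darroz\`es and Guiraud \cite{DG} and a truncation of traces in the spirit of \cite{mischler}.

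\emph{Step 1: approximation.} Let $Q_n^\pm$ be the operators with kernel $\min\{B,n\}\one_{\{|v-v_*|\le n\}}$, divided by $1+\rho/n$. Put
\[
A_n=\{(x,v)\in\Gamma^-:|v|\le n,\ \ell(x,v)\ge1/n\},\qquad H_ng=\one_{A_n}H(\one_{\{|v|\le n\}}g).
\]
The operator $H_n$ is bounded on $L^\infty$, because $HM=M$, and it allows at most $n^2T+1$ reflections in time $T$. So free transport with the boundary operator $H_n$ preserves boundedness and finiteness of all moments. As in \cite{DL}, the operators $Q_n^\pm$ are globally Lipschitz on $L^1_+$ and grow at most linearly in $L^\infty$ and in polynomially weighted $L^1$ norms. Also $Q_n^-(f)\le C_nf$.

Picard iteration therefore gives a global solution $f_n\ge0$ of the problem with $Q_n^\pm$, $H_n$ and the initial value $\min\{f_0,n\}\one_{\{|v|\le n\}}$. On bounded time intervals, $f_n$ and its traces are bounded and have finite moments. This justifies the Green formulas below, where for the entropy one first replaces $\log f_n$ by $\log(f_n+\varepsilon)$.

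\emph{Step 2: a priori bounds.} Fix $T$. Constants may depend on $T$ but not on $n$. Put
\begin{align*}
p_n(t,x)&=\int\Pi\,\Tr^+f_n\,|v\cdot\nn|\,dv,\\
W_n(t,x)&=\int z\,\Tr^+f_n\,|v\cdot\nn|\,dv-\int z\,\Tr^-f_n\,|v\cdot\nn|\,dv.
\end{align*}
Thus $W_n$ is the energy given to the wall. For fixed $x$ the function $\Phi$ is a collision invariant, and $\Tr^-f_n\le H\,\Tr^+f_n$. So \eqref{e:lyap} and Gronwall's lemma give
\begin{equation}\label{e:energy}
\sup_{t\le T}\int\Phi f_n(t)\,dm+\int_0^T\!\!\int_{\partial\Omega}p_n\,d\sigma\,dt\le C.
\end{equation}
By $(\mathrm F_0)$ we have $W_n+C_0p_n\ge0$, whence $\beta W_n\le\bmax(W_n+C_0p_n)$. The integral of $W_n$ over $(0,t)\times\partial\Omega$ is at most the initial energy. Consequently,
\begin{equation}\label{e:heat}
\int_0^t\!\!\int_{\partial\Omega}\beta W_n\,d\sigma\,ds\le C\quad\text{for }t\le T.
\end{equation}

Let $\mu^\pm$ be the finite measures $M\,dt\,dm^\pm$ on $(0,T)\times\Gamma^\pm$. By reciprocity they are the marginals of $\hat\mu=\mu^+(dt,dx,dv)R(x,v,dv')$. The operator $\hat Hg=H(Mg)/M$ is the conditional expectation under $\hat\mu$ given $(t,x,v')$. Put
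\[
u_n^\pm=\Tr^\pm f_n/M,\qquad y_n=u_n^+\one_{\{|v|\le n\}},\qquad U_n=\hat Hy_n,
\]
so that $u_n^-=U_n\one_{A_n}$. The mass removed by $H_n$ up to time $T$ is
\[
k_n=\int_{|v|>n}u_n^+\,d\mu^++\int_{A_n^c}U_n\,d\mu^-.
\]
The two domains of integration have total measure $\varepsilon_n\to0$. Splitting off these domains and applying Jensen's inequality on their union, we find
\[
\int u_n^+\log u_n^+\,d\mu^+-\int u_n^-\log u_n^-\,d\mu^-\ge\mathcal I_n+k_n\log\frac{k_n}{\varepsilon_n},
\]
where
\[
\mathcal I_n=\int\Big(y_n\log\frac{y_n}{U_n}-y_n+U_n\Big)d\hat\mu
\]
has a nonnegative integrand. Since $\log u_n^\pm=\log\Tr^\pm f_n+\beta z$, Green's formula for $f_n\log f_n$ becomes
\begin{equation}\label{e:Hthm}
\Big[\int f_n\log f_n\,dm\Big]_0^T+\mathcal D_n+\mathcal I_n+k_n\log\frac{k_n}{\varepsilon_n}\le\int_0^T\!\!\int_{\partial\Omega}\beta W_n\,d\sigma\,dt.
\end{equation}
Here $\mathcal D_n\ge0$ is the entropy dissipated by collisions up to time $T$. The same inequality holds on every shorter interval. We have $k\log(k/\varepsilon)\ge-\varepsilon$, and the negative part of the entropy is controlled by the mass and the energy. Therefore \eqref{e:energy}--\eqref{e:Hthm} imply that
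\begin{equation}\label{e:bounds}
\sup_{t\le T}\int f_n(1+|v|^2+|\log f_n|)\,dm+\mathcal D_n+\mathcal I_n\le C,\qquad k_n\to0.
\end{equation}
If $\beta$ is constant, then the right-hand side of \eqref{e:Hthm} is $\beta$ times the decrease of energy, and \eqref{e:bounds} follows from \eqref{e:Hthm} alone.

\emph{Step 3: the interior.} We apply the compactness theorem of DiPerna and Lions \cite{DL}, see also \cite[Section 5.3]{CIP}. Its proof is local in $x$, and it is used in bounded domains in \cite{hamdache,AC,mischler}. Under \eqref{e:bounds} it gives a subsequence with the following properties.
\begin{itemize}
\item For every $t$, $f_n(t)\to f(t)$ weakly in $L^1$, where $f$ is a renormalized solution in $\Omega$ with $f(0)=f_0$. Moreover, $\rho_n\to\rho$ a.e.
\item On $(0,T)\times\Omega\times\{|v|\le K\}$, the functions $Q^\pm(f)/(1+f)$ are integrable, the sequences $Q_n^\pm(f_n)/(1+f_n)$ are relatively weakly compact in $L^1$, and $Q_n^\pm(f_n)/(1+\rho_n)$ converge weakly in $L^1$ to $Q^\pm(f)/(1+\rho)$.
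\end{itemize}
A diagonal argument covers all $T$. The limit satisfies (a), (b) and the bounds on energy and entropy. It conserves mass because $k_n\to0$.

\emph{Step 4: the traces.} Passing to a further subsequence, we may assume that for every integer $L$ the sequences $\min\{f_n,L\}$ and $\min\{u_n^\pm,L\}$ have weak$^*$ limits $g_L$ and $\bar u_L^\pm$. We have $g_L\uparrow f$, by uniform integrability.

The derivative of $\min\{f_n,L\}$ along characteristics is $\one_{\{f_n<L\}}(Q_n^+-Q_n^-)(f_n)$, and it is relatively weakly compact in $L^1$ on bounded sets of velocities. By Green's formula, $\min\{\Tr^\pm f_n,L\}\to\Tr^\pm g_L$ weakly$^*$. By Egorov's theorem, applied to $\rho_n$, and the last convergence in Step 3,
\[
|\partial_tg_L+v\cdot\nabla_xg_L|\le Q^+(f)+Q^-(f).
\]
Hence the functions $g_L$ are equicontinuous on almost every closed characteristic segment, and $\Tr^\pm g_L\uparrow\Tr^\pm f$ a.e.

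We have $M\min\{u_n^\pm,L\}\le\min\{\Tr^\pm f_n,L\}$ everywhere, and $M\min\{u_n^\pm,L\}\ge\min\{\Tr^\pm f_n,K\}$ on $\{LM\ge K\}$. It follows that
\[
\bar u_L^\pm\uparrow u^\pm:=\Tr^\pm f/M<\infty\quad\text{a.e.}
\]
Since $\varepsilon_n\to0$, the sequences $\min\{y_n,L\}$ and $\min\{U_n,L\}$ also converge weakly$^*$ to $\bar u_L^+$ and $\bar u_L^-$.

\emph{Step 5: the boundary condition.} The operator $\hat H$ is weakly$^*$ continuous. From $\min\{U_n,L\}\ge\hat H\min\{y_n,L\}$ we get $\bar u_L^-\ge\hat H\bar u_L^+$, and so $u^-\ge\hat Hu^+$.

For the opposite inequality take integers $J,K$ and $L>eK$. On $\{U_n\le K,\ y_n>L\}$ the integrand of $\mathcal I_n$ is at least $y_n(\log(L/K)-1)$. Therefore
\[
r_n=\one_{\{U_n\le K\}}\hat H(y_n\one_{\{y_n>L\}})\quad\text{satisfies}\quad\int r_n\,d\mu^-\le\frac C{\log(L/K)-1}.
\]
Distinguishing the cases $U_n\le K$ and $U_n>K$, we see that
\[
\min\{U_n,J\}\le\hat H\min\{y_n,L\}+r_n+\frac JK\min\{U_n,K\}.
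\]
We integrate this over the set $\{\bar u_J^->\hat Hu^+\}$ and let $n\to\infty$, which gives
\[
\int(\bar u_J^--\hat Hu^+)_+\,d\mu^-\le\frac C{\log(L/K)-1}+J\int\min\{1,u^-/K\}\,d\mu^-.
\]
Letting $L\to\infty$, then $K\to\infty$ and finally $J\to\infty$, we obtain $u^-\le\hat Hu^+$. Thus $\Tr^-f=H\,\Tr^+f$.
\end{proof}

\section{Examples}

We conclude with three examples. The first two apply the positive results, and the third shows that Theorem~\ref{th:osgood} is sharp.

\begin{example}[Maxwell and Cercignani--Lampis walls]
Under Maxwell's law a molecule is re-emitted with the wall Maxwellian with probability $\alpha(x)$, and is reflected specularly otherwise. The mean gain of energy is at most $C\alpha(x)$, while $\Pi\ge c\alpha(x)$. Hence $(\mathrm F_0)$ holds for every measurable $\alpha\colon\partial\Omega\to[0,1]$, with no positive lower bound on $\alpha$.

The law of \cite{CL} has coefficients $\alpha_n(x)\in[0,1]$ and $\alpha_t(x)\in[0,2]$. The tangential and normal parts of $v'$ are
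\[
v_t'=(1-\alpha_t)v_t+\sqrt{\alpha_t(2-\alpha_t)/\beta}\;\xi,\qquad
|v'\cdot\nn|=\Big|\sqrt{1-\alpha_n}\,(|v\cdot\nn|,0)+\sqrt{\alpha_n/\beta}\;\xi'\Big|,
\]
where $\xi$ and $\xi'$ are independent standard Gaussian vectors of dimensions $d-1$ and $2$. The mean gain of energy is at most $C(\alpha_t(2-\alpha_t)+\alpha_n)$, and $\Pi\ge c\sqrt{\alpha_n}$. So $(\mathrm F_0)$ holds whenever $\alpha_t(2-\alpha_t)\le C\sqrt{\alpha_n}$, in particular when $\inf\alpha_n>0$.

In both cases Theorems~\ref{th:fermi} and~\ref{th:exist} apply to every measurable temperature that is bounded above and away from zero.
\end{example}

\begin{example}[Linear Boltzmann equation with a force]
Let the wall be isothermal, with an arbitrary reciprocal law, and let the molecules be driven by a bounded Lipschitz force $F(x)$. The force need not be a gradient, so that in general no equilibrium is available. Suppose that the collisions satisfy
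\[
\int\kappa(x,v',v)M(v')\,dv'\le q(x,v)M(v),\qquad\int qM\,dm<\infty,
\]
and that $q$ is locally integrable along the flow. Then Assumption~\ref{a:w} holds with $w=M$, and $a(x,v)=\beta F(x)\cdot v$ is exponentially integrable. By Corollary~\ref{c:exp} the semigroup is stochastic. This extends \cite[Example 5.3]{TK} to such forces.
\end{example}

\begin{example}[Loss of mass at bounded speed]
Let $\omega$ be any modulus with $\int_0^1dr/\omega(r)<\infty$. Passing to a smaller multiple, we assume that $\omega(1)\le1$. Let $\Omega$ be the unit ball of $\R^3$ and, for $x=(x^1,x^2,x^3)\in\partial\Omega$, put
\[
\beta(x)=1+\tfrac12\operatorname{sgn}(x^1)\,\omega(|x^1|).
\]
Then $|\beta(x)-\beta(y)|\le\omega(|x-y|)$. We construct a reciprocal law under which molecules of bounded speed converge to a point of the wall in finite time.

Let $r_0=1/4$ and $r_{n+1}=r_ne^{-\omega(r_n)/20}$. Since $r_n-r_{n+1}\ge r_n\omega(r_n)/40$, we have
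\[
\sum_nr_n\le40\int_0^{1/4}\frac{dr}{\omega(r)}<\infty.
\]
Let $\Sigma_n$ be the set of points of $\partial\Omega$ at distance less than $r_n$ from $((-1)^n2r_n,\sqrt{1-4r_n^2},0)$. Then $\sigma(\Sigma_n)=\pi r_n^2$, and $(-1)^n(\beta-1)\ge\omega(r_n)/2$ on $\Sigma_n$. Choose pairwise disjoint intervals $I_n$, contained in $(1,2)$ for even $n$ and in $(3,4)$ for odd $n$, such that $\zeta_1(I_n)=ar_n$ with a small constant $a>0$.

For $n\ge1$ and $x\in\Sigma_n$, let $A_n(x)$ be the set of velocities pointing from $x$ to $\Sigma_{n-1}$ with energy in $I_{n-1}$. Let $B_n(x)$ be the set of those pointing to $\Sigma_{n+1}$ with energy in $I_n$. For fixed $x$ all these sets are disjoint, because the indices $n$ with $x\in\Sigma_n$ have the same parity.

Put $\mu_x(dv)=|v\cdot\nn|M\,dv$. In the three-dimensional ball, a direction with the cosine law leads to a uniformly distributed point of the wall. The intervals $I_{n-1}$ and $I_n$ are at distance at least $1$, and $\omega(r_{n-1})\le2\omega(r_n)$. Hence
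\[
\frac{\mu_x(B_n(x))}{\mu_x(A_n(x))}\ge\frac{r_{n+1}^2}{r_{n-1}^2}\cdot\frac{r_n}{r_{n-1}}\,e^{\omega(r_n)/2}\ge e^{\omega(r_n)/2-\omega(r_{n-1})/4}\ge1.
\]

We define the wall law as follows. If $-v\in A_n(x)$, draw $v'$ from $\mu_x$ conditioned on $B_n(x)$. If $-v\in B_n(x)$, then with probability $\mu_x(A_n(x))/\mu_x(B_n(x))$ draw $v'$ from $\mu_x$ conditioned on $A_n(x)$. In all other cases put $v'=-v$. The joint measure of $(-v,v')$ is symmetric, so \eqref{e:recip} holds, and the set of velocities with energy in $(1,4)$ is invariant.

A molecule flying from $\Sigma_0$ to $\Sigma_1$ with energy in $I_0$ visits $\Sigma_2,\Sigma_3,\dots$ in turn, in total time at most $C\sum_nr_n$. Such initial states have positive measure, so the semigroup is not stochastic. Together with Theorem~\ref{th:osgood}, this shows that for bounded velocities a modulus of continuity of the temperature guarantees conservation of mass for all reciprocal laws if and only if it satisfies Osgood's condition.
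\end{example}

\begin{thebibliography}{99}
\bibitem{AC} L. Arkeryd, C. Cercignani, A global existence theorem for the initial-boundary-value problem for the Boltzmann equation when the boundaries are not isothermal, Arch. Rational Mech. Anal. 125 (1993), 271--287.
\end{thebibliography}

\end{document}
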